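\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\title[Conic bundles with finitely many soluble fibres]
{Conic Bundles over Elliptic Curves\\ with Finitely Many Soluble Fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve of any rank over a number field $k$. We show that
every finite subset of $E(k)$ is the set of soluble fibres of some conic bundle
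over $E$. In particular, a conic bundle over an elliptic curve of positive rank
can have a rational point on a smooth fibre without having a Zariski-dense set
of rational points.

We obtain analogues for finitely generated subgroups of $k^*$, and for abelian
varieties that are geometrically isogenous to products of elliptic curves.
\end{abstract}

\maketitle

Let $k$ be a number field and let $C$ be a smooth projective curve over $k$.
A \textbf{conic bundle} over $C$ is a smooth projective surface $X$ with a
morphism $\pi\colon X\to C$ whose generic fibre is a conic
\begin{equation}\label{conic}
  s_0^2-Gs_1^2=Fs_2^2,\qquad F,G\in k(C)^* .
\end{equation}
(We take conic bundles to be relatively minimal, so that each singular fibre
is a pair of conjugate lines. Every conic \eqref{conic} has such a model, given
by the same equation wherever $F$ and $G$ are regular and nonzero.)
The fibre over a point $P\in C(k)$ is \textbf{soluble} if it has a rational
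point, that is, if $P\in\pi(X(k))$.

Suppose that $C(k)$ is infinite and that $X$ has a rational point. Must $X(k)$
be Zariski-dense? For $C=\PP^1$ the answer is expected to be yes, and this
follows from Schinzel's hypothesis \cite{CTSD}. The only other possibility for
$C$ is an elliptic curve of positive rank. We show that the answer is no for
every such curve, and that the soluble fibres can even be chosen in advance.

\begin{thm}\label{main}
Let $E$ be an elliptic curve over a number field $k$, and let $Z$ be a finite
subset of $E(k)$. Then there is a conic bundle $\pi\colon X\to E$, with smooth
fibres over all points of $E(k)$, such that $\pi(X(k))=Z$.
\end{thm}

\begin{cor}\label{oneline}
Over every elliptic curve $E/k$ there is a conic bundle $X$ whose rational
points are exactly those of a single smooth fibre, isomorphic to $\PP^1_k$.
\end{cor}

Fibrations over curves with finitely many rational points were used by Poonen
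\cite{P}, and by Colliot-Th\'el\`ene, P\'al, and Skorobogatov \cite{CTPS}, to
show that the \'etale Brauer--Manin obstruction is insufficient. Much less is
known over a base of positive rank. Versions of the problem of describing the
soluble fibres there were raised by Poonen and by Browning; see
\cite[Sect.~1.4]{BLRN}. Berg and Nakahara \cite{BN} showed, for certain conic
bundles over $\Q$, that $\pi(X(\Q))$ contains no coset of a subgroup of finite
index. Bhakta, Loughran, Rydin Myerson, and Nakahara \cite{BLRN} proved, under
hypotheses on a singular fibre, that $O(B/(\log B)^\omega)$ of the first $B$
multiples of a suitable point have soluble fibres, for some $\omega>0$. Their
heuristics predict finiteness in some cases of rank one, and their method does
not treat the whole Mordell--Weil group in higher rank. To my knowledge,
finiteness had not been proved for any conic bundle with a smooth soluble
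fibre over a curve of positive rank.

The method also applies to the multiplicative group.

\begin{thm}\label{torus}
Let $\Gamma$ be a finitely generated subgroup of $k^*$, and let $Z$ be a finite
subset of $\Gamma$. Then there are $F,G\in k[t,t^{-1}]$, with no zeros in
$\Gamma$, such that the conic \eqref{conic} is soluble at $t\in\Gamma$ if and
only if $t\in Z$.
\end{thm}

In higher dimensions, Theorem~\ref{main} has the following consequence.

\begin{thm}\label{abelian}
Let $A$ be an abelian variety over $k$ which is isogenous over $\bar k$ to a
product of elliptic curves, and let $Z$ be a finite subset of $A(k)$. Then
there are a smooth projective variety $X$ and a surjective morphism
$\pi\colon X\to A$, smooth above $Z$ and with geometrically rational generic
fibre, such that $\pi(X(k))=Z$.
\end{thm}

These results are unconditional, but the bundles are specially constructed.
Nothing is proved here about a bundle given in advance, such as
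$s_0^2+s_1^2=ys_2^2$ in \cite{BLRN}, or about geometrically simple abelian
varieties of dimension at least two.

The proof is a descent along multiplication by a prime $\lambda$. We put the
singular fibres over torsion points of order prime to $\lambda$. A place at
which the fibre over $Q$ is insoluble then also obstructs the fibres over
$\lambda Q,\lambda^2Q,\dots$. We arrange for quadratic reciprocity to produce
such a place whenever $Q$ lies in a certain free subgroup of finite index and
is not divisible by $\lambda$. The origin is the only point of that subgroup
which escapes.

Computing a quadratic symbol of a term of a divisibility sequence is an old
device; see Cohn \cite{C} and Terjanian \cite{T}. It is used to find inert
primes of odd multiplicity, and to follow them along multiples of the index,
in \cite{D} for $a^n+1$ and in \cite{BLRN} for elliptic divisibility
sequences. The new point here is that finitely many quadratic characters can be
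chosen so as to obstruct \emph{all} the indivisible points $Q$, in any rank.

Section~\ref{s:ex} illustrates the descent with two explicit examples.
Section~\ref{s:prelim} contains the facts on division polynomials and Kummer
theory that we need. The characters are constructed in Section~\ref{s:recip},
which is the heart of the paper, and the conic bundle in
Section~\ref{s:proof}. Theorems~\ref{torus} and~\ref{abelian} are proved in
Sections~\ref{s:torus} and~\ref{s:abelian}.

\section{Two examples}\label{s:ex}

Both examples use the field $\Q(\sqrt5)$, in which the inert primes are those
congruent to $\pm2$ modulo $5$. A norm from this field has even valuation at
each of them.

\begin{example}
Let $\Phi(t)=1+t+\dots+t^{10}$. We claim that $s_0^2-5s_1^2=\Phi(2^n)$ has a
rational solution only for $n=0$, when $4^2-5=11$.

Since $\Phi(1/t)=t^{-10}\Phi(t)$, it is enough to consider $n>0$. Write
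$n=2^jm$ with $m$ odd, and put $t=2^m$. Then $t\equiv\pm2\pmod5$, and so
$\Phi(t)\equiv1+t+t^2\equiv\pm2\pmod 5$. Hence some inert prime $q$ divides
$\Phi(t)$ to an odd power. We have $q\ne2,11$, so both $t$ and $t^{2^j}$ have
order $11$ modulo $q$. Therefore
\[
  v_q(\Phi(2^n))=v_q\bigl(t^{11\cdot2^j}-1\bigr)=v_q(t^{11}-1)=v_q(\Phi(t))
\]
is odd.
\end{example}

\begin{example}
Let $E$ be the curve $y^2+y=x^3-x$ over $\Q$. The group $E(\Q)$ is infinite
cyclic, generated by $P_0=(0,0)$. Let $\psi_9\in\Z[x]$ be the ninth division
polynomial, and let $X$ be the conic bundle
\[
  s_0^2-5s_1^2=\psi_9(x)s_2^2 .
\]
The polynomial $\psi_9$ has degree $40$ and leading coefficient $9$, so the
fibre over the origin is smooth and soluble. We claim that no other fibre is
soluble.

Let $B_n^2$ be the denominator of $x(nP_0)$, for $n>0$. The discriminant of $E$
is $37$, so all rational points have nonsingular reduction at all primes, and
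therefore $\psi_9(nP_0)=\pm B_{9n}/B_n^{81}$ \cite{A}. The point $P_0$ has
order $8$ modulo $5$, and $x(3P_0)=-1$. Thus $x(mP_0)\equiv0$ or $-1\pmod5$ for
odd $m$. The values
\[
  \psi_9(0)=7,\qquad \psi_9(-1)=126742987
\]
are both congruent to $2$ modulo $5$. Hence, for odd $m$, some inert prime $q$
divides the integer $B_{9m}/B_m$ to an odd power.

If $q$ divided $B_m$, the formal group would give $v_q(B_{9m}/B_m)=v_q(9)$,
which is even. So $mP_0$ has order $3$ or $9$ modulo $q$. Also $q\neq2$, since
$P_0$ has order $5$ modulo $2$. For $n=2^jm$ it follows that $q\nmid B_n$ and
$v_q(B_{9n})=v_q(B_{9m})$. Thus $v_q(\psi_9(\pm nP_0))$ is odd.
\end{example}

\begin{remark}
The obstructing place has to vary with the point. Indeed, suppose that $E(k)$
is infinite and that the fibre over $z$ is smooth and soluble, and let $\Sigma$
be a finite set of places. By the implicit function theorem, the fibres over a
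neighbourhood of $z$ in the compact group $\prod_{v\in\Sigma}E(k_v)$ have
points at all places of $\Sigma$. This neighbourhood contains infinitely many
points of $E(k)$.
\end{remark}

\section{Division polynomials and reduction of points}\label{s:prelim}

\begin{quote}\itshape
In this section and the next two, $E$ is given by an equation
$y^2=x^3+b_1x+b_0$ with $b_0,b_1\in\OO_k$ and discriminant $\Delta$. We write
$O$ for its origin, $\Gamma$ for $E(k)$, and $r$ for the rank of $\Gamma$.
\end{quote}

A place $v$ of a number field containing $k$ is \textbf{good} if it is finite
and does not divide $2\Delta$. We also write $v$ for the normalized valuation,
$\F_v$ for the residue field, and $\bar P$ for the reduction of a point $P$.
If $Y$ is a finite closed subset of $E$, then $\bar Y$ is the set of
reductions of its geometric points.

For $P\ne O$ put $e_v(P)=\max\{0,-v(x(P))/2\}$. This is positive exactly when
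$\bar P=O$, and then it is the valuation of the parameter of $P$ in the formal
group. Consequently
\begin{equation}\label{formal}
  mP\neq O\quad\text{and}\quad e_v(mP)=e_v(P)
  \qquad\text{if $e_v(P)>0$ and $v\nmid m$.}
\end{equation}

Let $\ell$ be an odd prime. The division polynomial $\psi_\ell\in\OO_k[x]$ has
leading coefficient $\ell$ and even degree $(\ell^2-1)/2$, and its zeros on $E$
are the points of order $\ell$. We have
$x(\ell P)=\phi_\ell(P)/\psi_\ell(P)^2$, where $\phi_\ell\in\OO_k[x]$ has no
zero in common with $\psi_\ell$ modulo any good place, including those dividing
$\ell$ \cite[Exercise~3.7]{Si}. Put
\[
  f_\ell=\ell\,\psi_\ell .
\]

\begin{lemma}\label{local}
Let $K\supseteq k$ be a number field, let $v$ be a good place of $K$, and let
$P\in E(K)$ satisfy $\ell P\ne O$.
\begin{enumerate}
\item[(a)] If $\bar P\ne O$, then $v(\psi_\ell(P))=e_v(\ell P)$.
\item[(b)] If $\bar P=O$ and $v\nmid\ell$, then $f_\ell(P)$ is a square
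in $K_v$.
\item[(c)] Suppose that $v\nmid\ell$ and that $v(f_\ell(P))$ is odd. If $m$ is
prime to $\ell$ and to $v$, then $m\bar P$ has order $\ell$ and
$v(f_\ell(mP))=v(f_\ell(P))$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), $x(P)$ is integral at $v$. If $\psi_\ell(P)$ is a unit, then
$x(\ell P)$ is integral as well. Otherwise $\phi_\ell(P)$ is a unit, and
$v(x(\ell P))=-2v(\psi_\ell(P))$.

In (b), $v(x(P))<0$. So $f_\ell(P)$ is the product of the square
$\ell^2x(P)^{(\ell^2-1)/2}$ and a unit congruent to $1$.

In (c), we have $\bar P\ne O$ by (b), and then $e_v(\ell P)>0$ by (a). Thus
$\bar P$ has order $\ell$, and so does $m\bar P$. Now apply \eqref{formal} to
$\ell P$, and (a) to $mP$.
\end{proof}

We will use the following consequence of Serre's open image theorem and of the
theory of complex multiplication \cite[Sects.~4.4 and~4.5]{Se}.

\begin{thm}\label{scalars}
For every number field $K\supseteq k$, the image of $\Gal(\bar K/K)$ in the
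automorphism group of the torsion subgroup of $E(\bar K)$ contains an open
subgroup of the group $\widehat\Z^*$ of scalars.
\end{thm}

For $P\in E(K)$ and $\sigma\in\Gal(\bar K/K(E[N]))$, put
\[
  \kappa_N(\sigma,P)=\sigma R-R\in E[N],\qquad\text{where } NR=P .
\]
This Kummer pairing is a homomorphism in each variable, it depends only on $P$
modulo $NE(K)$, and
\begin{equation}\label{equivariant}
  \kappa_N(\rho\sigma\rho^{-1},P)=\rho\,\kappa_N(\sigma,P)
  \qquad\text{for all }\rho\in\Gal(\bar K/K).
\end{equation}
If $\sigma$ is a Frobenius element at a good place $v\nmid N$, then
\begin{equation}\label{frobenius}
  \kappa_N(\sigma,P)=0\iff \bar P\in NE(\F_v).
\end{equation}

\begin{lemma}\label{sah}
Suppose that some element of $\Gal(\bar K/K)$ acts on $E[N]$ as the scalar $u$.
If $P\in E(K)$ and $\kappa_N(\,\cdot\,,P)=0$, then $(u-1)P\in NE(K)$.
\end{lemma}

\begin{proof}
The class of $P$ in $H^1(K,E[N])$ comes from $H^1(\Gal(K(E[N])/K),E[N])$. The
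scalar $u$ is central in $\Gal(K(E[N])/K)$, so $u-1$ kills this group by Sah's
lemma. Finally, $E(K)/NE(K)$ injects into $H^1(K,E[N])$.
\end{proof}

The next result says that finitely many congruences can confine a rational
point to given cosets. It is a form of a theorem of Stoll
\cite[Thm.~3.11]{St}. We include a proof because we need the places to split
in a given field.

\begin{prop}\label{sieve}
Let $Y$ be a finite closed subset of $E$, and let $K$ be a finite Galois
extension of $k$ over which all geometric points of $Y$ are defined. Let
$\Gamma_0\subseteq\Gamma$ be a subgroup of finite index, and let $S$ be a
finite set of places of $k$. Then there is a finite set $W$ of good places of
$k$, outside $S$ and split completely in $K$, with the following property. If
$P\in\Gamma$ and $\bar P\in\bar Y$ at every place of $W$, then
$P\in Y(k)+\Gamma_0$.
\end{prop}

\begin{proof}
Let $\widehat\Gamma\subseteq\widehat{E(K)}$ be the profinite completions. The
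reduction maps extend continuously to them. For each good place $w\notin S$
that splits completely in $K$, let $C_w$ be the closed set of all
$\xi\in\widehat\Gamma$ whose reduction at $w$ lies in $\bar Y$. We will show
that
\[
  \bigcap_wC_w\subseteq Y(k).
\]
By compactness, some finite intersection of the $C_w$ then lies in the open
set $Y(k)+\widehat\Gamma_0$, and the proposition follows.

Let $\xi\in\widehat\Gamma\setminus Y(k)$, and put
$R_y=\xi-y\in\widehat{E(K)}$ for $y\in Y(K)$. Each $R_y$ is nonzero, since
$\xi=y$ would make $y$ invariant under $\Gal(K/k)$. The places of $K$ which are
unramified and of degree one over $k$ have density one. So it suffices to find
a set of places of $K$ of positive density at which all the $R_y$ have nonzero
reduction.

If $R_y$ has finite order, then it is a torsion point of $E(K)$, and its
reduction is nonzero at almost all places. For each of the remaining points
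$y$, choose a prime $p_y$ such that $R_y$ has infinite order in
$E(K)\otimes\Z_{p_y}$. Let $n=\#Y(K)$, and let $N=(\prod p_y)^e$. By
Theorem~\ref{scalars}, the Galois image contains a scalar
$u\in\widehat\Z^*$ whose component at each $p_y$ differs from $1$. For large
$e$ we have $n!\,(u-1)R_y\notin N\widehat{E(K)}$ for all these $y$. By
Lemma~\ref{sah}, the homomorphism $\kappa_N(\,\cdot\,,R_y)$ is then not killed
by $n!$, so its kernel has index greater than $n$.

At most $n$ subgroups of index greater than $n$ cannot cover
$\Gal(\bar K/K(E[N]))$. Choose $\sigma$ outside all these kernels. By
Chebotarev's theorem and \eqref{frobenius}, there is a set of places $v$ of
positive density at which none of these $R_y$ reduces into $NE(\F_v)$. In
particular, none reduces to $O$.
\end{proof}

\section{The main reciprocity argument}\label{s:recip}

We now construct the quadratic characters. The order of the choices matters:
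the primes $\ell_i$ come first, and the set $S$ may depend on them.

\begin{thm}\label{recip}
There are distinct odd primes $\lambda,\ell_1,\dots,\ell_r$, not dividing
$\#\Gamma_{\mathrm{tors}}$, with the following property. Let $S$ be any finite
set of places of $k$ which contains the places that are not good and those
dividing $\lambda\ell_1\cdots\ell_r$, and for which the ring $\OO_S$ of
$S$-integers is principal. Then there are nonzero elements
$a_1,\dots,a_r\in\OO_S$ and a torsion-free subgroup
$\Gamma_0\subseteq\Gamma$ of finite index such that, for every
$P\in\Gamma_0\setminus\{O\}$, there are an index $i$ and a place $v\notin S$
satisfying:
\begin{enumerate}
\item $a_i$ is a unit at $v$, and is not a square in $\F_v$;
\item $\bar P$ has order $\ell_i$ at $v$; and
\item $v(f_{\ell_i}(P))$ is odd.
\end{enumerate}
\end{thm}

\begin{proof}
If $r=0$ we may take $\Gamma_0=\{O\}$, so assume that $r>0$. By
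Theorem~\ref{scalars}, there is an odd prime $\lambda$, not dividing
$\#\Gamma_{\mathrm{tors}}$, such that every scalar automorphism of
$E[\lambda^2]$ comes from $\Gal(\bar k/k)$. Put
\[
  L_0=k(E[\lambda]),\qquad L=k(E[\lambda^2],\lambda^{-1}\Gamma),\qquad
  \kappa=\kappa_\lambda .
\]
Then $L$ is a finite Galois extension of $k$, the group $\Gal(L/L_0)$ is a
$\lambda$-group, and $\kappa$ is defined on $\Gal(L/L_0)\times\Gamma$.

\begin{lemma}\label{elements}
There are $\sigma_0,\sigma_1,\dots,\sigma_r\in\Gal(L/L_0)$, each acting on
$E[\lambda^2]$ as the scalar $1+2\lambda$, such that
$\kappa(\sigma_0,\,\cdot\,)=0$, and such that for each
$Q\in\Gamma\setminus\lambda\Gamma$ we have $\kappa(\sigma_i,Q)\ne0$ for some
$i\ge1$.
\end{lemma}

\begin{proof}
Choose $\epsilon,h\in\Gal(L/k)$ acting on $E[\lambda^2]$ as $-1$ and as
$1+\lambda$, respectively. By Lemma~\ref{sah} with $u=-1$, the homomorphisms
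$\kappa(\rho,\,\cdot\,)$, for $\rho\in\Gal(L/L_0)$, have no common nonzero
element in their kernels on $\Gamma/\lambda\Gamma$. This space has dimension
$r$ over $\F_\lambda$, so the same is true for $r$ suitable elements
$\rho_1,\dots,\rho_r$. Put
\[
  \sigma_0=h\cdot\epsilon h\epsilon^{-1},\qquad
  \sigma_i=\sigma_0\cdot\rho_i\cdot\epsilon\rho_i^{-1}\epsilon^{-1}.
\]
Since $\epsilon$ acts on $E[\lambda^2]$ as a scalar, all these elements act on
it as $(1+\lambda)^2=1+2\lambda$. By \eqref{equivariant},
$\kappa(\sigma_0,\,\cdot\,)=0$ and
$\kappa(\sigma_i,\,\cdot\,)=2\kappa(\rho_i,\,\cdot\,)$.
\end{proof}

Let $\ell_1,\dots,\ell_r$ be distinct odd primes which do not divide
$\lambda\cdot\#\Gamma_{\mathrm{tors}}$, are unramified in $L_0/\Q$, and lie
only under good places. Write $f_i=f_{\ell_i}$. Now let $S$ be given, and put
\[
  M_i=L_0\Bigl(\sqrt u,\ \sqrt{f_i(T)}\ :\
     u\in\OO_S^*,\ T\in E[\lambda]\setminus\{O\}\Bigr).
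\]
This is a finite Galois extension of $k$, and $\Gal(M_i/L_0)$ is an elementary
abelian $2$-group.

\begin{lemma}\label{inertia}
There is $\iota_i\in\Gal(M_i/L_0)$ which changes the sign of $\sqrt{f_i(T)}$
for every $T\in E[\lambda]\setminus\{O\}$.
\end{lemma}

\begin{proof}
Fix a place of $L_0$ above $\ell_i$. Reduction at this place is injective on
$E[\lambda]$, so neither $T$ nor $\ell_iT$ reduces to $O$. By
Lemma~\ref{local}(a), $\psi_{\ell_i}(T)$ is a unit there. Since $\ell_i$ is
unramified in $L_0$, every element $f_i(T)=\ell_i\psi_{\ell_i}(T)$ has
valuation exactly $1$. The inertia group of this place in $M_i/L_0$ is tame,
hence cyclic. A generator acts nontrivially on each of the ramified quadratic
extensions $L_0\bigl(\sqrt{f_i(T)}\bigr)$.
\end{proof}

The degrees of $L$ and $M_i$ over $L_0$ are coprime, so
\[
  \Gal(LM_i/L_0)=\Gal(L/L_0)\times\Gal(M_i/L_0).
\]
By Chebotarev's theorem there are distinct places $v_i,v_i'\notin S$ of $k$,
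unramified in $LM_i$, whose Frobenius elements are $(\sigma_i,\iota_i)$ and
$(\sigma_0,\iota_i)$, respectively, for suitable places above them.

We use these two places to define $a_i$. Consider the group of $S$-id\`eles
\[
  J_S=\prod_{v\in S}k_v^*\times\prod_{v\notin S}\OO_v^* ,
\]
and let $\chi_i$ be the character of $J_S$ given by the product of the
quadratic residue symbols at $v_i$ and $v_i'$. The two Frobenius elements agree
on $\sqrt u$ for every $u\in\OO_S^*$. Hence $\chi_i$ is trivial on
$\OO_S^*=k^*\cap J_S$. Since $\OO_S$ is principal, $J_S/\OO_S^*$ is the whole
id\`ele class group. By class field theory, $\chi_i$ defines a quadratic
extension $k(\sqrt{a_i})$ which is split at all places of $S$ and ramified
exactly at $v_i$ and $v_i'$. After multiplying $a_i$ by a square, we have
\begin{equation}\label{ai}
\begin{gathered}
  a_i\in k_v^{*2}\quad\text{for }v\in S,\qquad v_i(a_i)=v_i'(a_i)=1,\\
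  v(a_i)=0\quad\text{for }v\notin S\cup\{v_i,v_i'\}.
\end{gathered}
\end{equation}

Next we define $\Gamma_0$. Let $w$ be one of the places $v_i,v_i'$. Its
Frobenius element acts on $E[\lambda^2]$ as $1+2\lambda$, whose fixed group is
$E[\lambda]$. So the $\lambda$-primary part of $E(\F_w)$ is the reduction of
$E[\lambda]$. Choose a positive integer $m$, prime to $\lambda$, which kills
$\Gamma_{\mathrm{tors}}$ and the prime-to-$\lambda$ parts of all these groups
$E(\F_w)$. Put $\Gamma_0=m\Gamma$. This group is free, and
$\Gamma_0\cap\lambda\Gamma=\lambda\Gamma_0$. At each such $w$, every
$Q\in\Gamma_0$ reduces into $E[\lambda]$. Moreover,
$E[\lambda]\cap\lambda E(\F_w)=\{O\}$. By \eqref{frobenius}, therefore,
\begin{equation}\label{reductions}
  \bar Q=O\ \text{ at } v_i',\qquad\text{and}\qquad
  \bar Q=O\ \text{ at } v_i\iff\kappa(\sigma_i,Q)=0 .
\end{equation}

Now let $P\in\Gamma_0\setminus\{O\}$. Write $P=\lambda^jQ$ with
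$Q\in\Gamma_0\setminus\lambda\Gamma_0$. By Lemma~\ref{elements}, there is
$i\geq1$ with $\kappa(\sigma_i,Q)\ne0$. We compute the Hilbert symbols
$(f_i(Q),a_i)_v$.

For $v\in S$ the symbol is $1$, by \eqref{ai}. At $v_i'$ it is $1$, by
\eqref{reductions} and Lemma~\ref{local}(b). At $v_i$, the point $Q$ has the
same reduction as some $T\in E[\lambda]\setminus\{O\}$. So $f_i(Q)$ is a unit
congruent to $f_i(T)$. The Frobenius element changes the sign of
$\sqrt{f_i(T)}$, and thus $f_i(Q)$ is not a square in $\F_{v_i}$. Since
$v_i(a_i)=1$, the symbol at $v_i$ is $-1$.

By Hilbert reciprocity, the symbol is also $-1$ at some place
$v\notin S\cup\{v_i,v_i'\}$. This place has odd residue characteristic, and
$a_i$ is a unit there. Hence $a_i$ is not a square in $\F_v$, and $v(f_i(Q))$
is odd. This gives (1). Since $v\nmid\lambda\ell_i$, Lemma~\ref{local}(c)
applies to $Q$ and the multiplier $\lambda^j$. It gives (2) and (3).
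\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

If $Z$ is empty, take the product of $E$ and a conic without rational points.
Otherwise we may assume, after a translation, that $O\in Z$.

Let $\lambda,\ell_1,\dots,\ell_r$ be as in Theorem~\ref{recip}, and write
$f_i=f_{\ell_i}$. For $z\in Z$ and $1\le i\le r$, put
\[
  D_{z,i}=z+(E[\ell_i]\setminus\{O\}),\qquad D_i=\bigcup_{z\in Z}D_{z,i},
  \qquad Y=Z\cup\bigcup_{i=1}^r D_i .
\]
The group $\Gamma$ has no nonzero point killed by $\ell_1\cdots\ell_r$. Hence
the sets $D_{z,i}$ are pairwise disjoint and contain no rational points. In
particular $Y(k)=Z$.

Choose $S$ as in Theorem~\ref{recip}, and so large that distinct geometric
points of $Y$ have distinct reductions at all places outside $S$. Let
$a_1,\dots,a_r$ and $\Gamma_0$ be given by that theorem. Apply
Proposition~\ref{sieve} to $Y$, $\Gamma_0$, and $S$, with a field $K$ which
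also contains $\sqrt{a_1},\dots,\sqrt{a_r}$. We obtain a finite set $W$ of
places outside $S$, and
\begin{equation}\label{split}
  a_i\in k_w^{*2}\qquad\text{for all $i$ and all $w\in W$.}
\end{equation}

We first define $F$. Let $c\in\OO_S$ generate the product of the prime ideals
corresponding to $W$, and put
\[
  F(P)=c\prod_{z\in Z}\prod_{i=1}^rf_i(P-z).
\]
This rational function on $E$ is regular and nonzero outside $Y$. Let
$P\in\Gamma\setminus Z$ and $v\notin S$. By Lemma~\ref{local}(a), the factor
$f_i(P-z)$ is a unit at $v$ unless $\bar P=\bar z$ or $\bar P\in\bar D_{z,i}$.
By the choice of $S$, it follows that
\begin{equation}\label{valF}
  v(F(P))=\begin{cases}
    v(c)&\text{if }\bar P\notin\bar Y,\\
    v(c)+v(f_i(P-z))&\text{if }\bar P\in\bar D_{z,i}.
  \end{cases}
\end{equation}

Next we define $G$. Let $R=\OO_S[x,y]/(y^2-x^3-b_1x-b_0)$. No point of
$Y\setminus\{O\}$ reduces to $O$ outside $S$, so these points have coordinates
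integral over $\OO_S$. Consider the following reduced closed subschemes of
$\Spec R$:
\begin{enumerate}
\item[(i)] the closure of $D_i$, for each $i$;
\item[(ii)] the closure of $Z\setminus\{O\}$;
\item[(iii)] each point of $E(\F_w)\setminus\bar Y$, for each $w\in W$.
\end{enumerate}
They are finite in number, pairwise disjoint, and finite over $\OO_S$. By the
Chinese remainder theorem there is $G_0\in R$ which equals $a_i$ on the
subschemes (i), equals $1$ on (ii), and takes a nonsquare value in $\F_w^*$ at
each point (iii). There is also a nonconstant monic polynomial
$p\in\OO_S[x]$ which vanishes on all these subschemes. Put
\[
  G=G_0+p(x)^{2n},
\]
with $n$ so large that $G/p(x)^{2n}$ takes the value $1$ at $O$. Then $G$ has
the same values as $G_0$ on (i)--(iii).

Let $\pi\colon X\to E$ be the conic bundle \eqref{conic} defined by $F$ and $G$.

Suppose first that $z\in Z$. By construction, $G$ is a square in the completion
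of $k(E)$ at $z$. So $\pi$ has a section over the completed local ring at $z$.
This section meets the fibre over $z$ in a smooth rational point. A pair of
conjugate lines has no such point, so the fibre is smooth and soluble.

Now suppose that $P\in\Gamma\setminus Z$. We claim that there is a place
$v\notin S$ such that
\begin{equation}\label{obstruction}
  \text{$G(P)$ is a unit at $v$ and a nonsquare in $\F_v$,\quad and\quad
  $v(F(P))$ is odd.}
\end{equation}
If $\bar P\notin\bar Y$ at some $w\in W$, then we may take $v=w$, by (iii) and
\eqref{valF}. Otherwise Proposition~\ref{sieve} gives $P-z\in\Gamma_0$ for some
$z\in Z$, and $P-z\ne O$. Let $i$ and $v$ be given by Theorem~\ref{recip} for
the point $P-z$. Condition (2) of that theorem shows that
$\bar P\in\bar D_{z,i}$. Thus $G(P)$ is congruent to $a_i$, which is a
nonsquare unit by condition (1). In particular $v\notin W$, by \eqref{split},
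and so $v(c)=0$. Condition (3) and \eqref{valF} now show that $v(F(P))$ is odd.
This proves the claim.

By \eqref{obstruction}, the fibre over $P$ is the smooth conic
$s_0^2-G(P)s_1^2=F(P)s_2^2$, and the Hilbert symbol $(F(P),G(P))_v$ is $-1$. So
this fibre has no point over $k_v$. Hence $\pi(X(k))=Z$. \qed

\medskip
Corollary~\ref{oneline} is the case $Z=\{O\}$.

\section{The multiplicative group}\label{s:torus}

In this section we prove Theorem~\ref{torus}, by checking that the preceding
argument applies with $\mathbb G_m$ in place of $E$.

The case $Z=\emptyset$ is again trivial, so we may assume that $1\in Z$. We may
also enlarge $\Gamma$ to the group of $S_0$-units of $k$, where $S_0$ is a
finite set containing the archimedean places and those above $2$. Call a place
good if it does not lie above $S_0$. For a number field $K\supseteq k$, replace
$E(K)$ throughout by the group of $S_0$-units of $K$. Replace $O$ by $1$,
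$E[N]$ by $\mu_N$, and $E(\F_v)$ by $\F_v^*$, and put
\[
  e_v(t)=v(t-1),\qquad \psi_\ell(t)=\frac{t^\ell-1}{t-1},\qquad
  f_\ell=\ell\,\psi_\ell .
\]

Formula \eqref{formal} and Lemma~\ref{local}(a) are then immediate. Part (b) of
that lemma holds because $f_\ell(t)\equiv\ell^2$ when $t\equiv1$, and (c)
follows as before. Theorem~\ref{scalars} becomes the fact that the cyclotomic
character has open image. An $S_0$-unit which is an $N$th power in $K$ is the
$N$th power of an $S_0$-unit, so Lemma~\ref{sah} also holds. The proofs of
Proposition~\ref{sieve} (for $Y$ consisting of $S_0$-units) and of
Theorem~\ref{recip} use only these facts, finite generation, and the formal
properties of the Kummer pairing. They therefore apply without change.

Define $Y$, $S$, $W$, and $F$ as in Section~\ref{s:proof}, with $t/z$ in place
of $P-z$. To define $G$, take $R=\OO_S[t,t^{-1}]$, use all of $Z$ in (ii), and
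put $G=G_0$. For $z\in Z$ we have $F(z)\ne0$ and $G(z)=1$, so the conic is
soluble at $z$. For $t\in\Gamma\setminus Z$, the proof of \eqref{obstruction}
is unchanged. It shows that $F(t)G(t)\neq0$ and that the conic is insoluble
at $t$. \qed

\section{Bases of higher dimension}\label{s:abelian}

We conclude with the proof of Theorem~\ref{abelian}. Choose a finite extension
$K$ of $k$ and an isogeny
\[
  (\varphi_1,\dots,\varphi_g)\colon A_K\to E_1\times\dots\times E_g ,
\]
where the $E_i$ are elliptic curves over $K$. Let $X_i\to E_i$ be the conic
bundle given by Theorem~\ref{main} for the field $K$ and the set
$\varphi_i(Z)$. It is smooth over an open subset $U_i$ containing $E_i(K)$.

Let $U\subseteq A$ be the complement of the images of the closed sets
$\varphi_i^{-1}(E_i\setminus U_i)$ under $A_K\to A$. Then $U$ is open and
contains $A(k)$. Pull $X_i$ back to $U_K$, and let $V_i\to U$ be its Weil
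restriction along the finite \'etale map $U_K\to U$. The morphism $V_i\to U$ is
smooth and projective, and its geometric fibres are products of projective
lines. Its fibre over $P\in A(k)$ has a rational point if and only if
$\varphi_i(P)\in\varphi_i(Z)$. The set $Z'$ of all $P\in A(k)$ satisfying this
condition for every $i$ is finite and contains $Z$.

It remains to remove $Z'\setminus Z$. Fix $\alpha,\beta\in k^*$ such that
$s_0^2-\beta s_1^2=\alpha s_2^2$ has no rational point. Choose nonzero rational
functions $F,G$ on $A$, regular at $Z'$, such that $(F,G)$ takes the value
$(1,1)$ on $Z$ and $(\alpha,\beta)$ on $Z'\setminus Z$. Let $V_0$ be the
closure in $U\times\PP^2$ of the conic \eqref{conic} over $k(A)$, and put
\[
  V=V_0\times_UV_1\times_U\dots\times_UV_g .
\]
This is an integral variety, projective over $U$ and smooth above $Z'$. Its
generic fibre is geometrically rational, and the image of $V(k)$ in $A(k)$
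is $Z$.

Extend $V$ to a projective variety over $A$, and let $X$ be a resolution of
singularities which is an isomorphism over the smooth locus. Since
$A(k)\subseteq U$, every rational point of $X$ maps to $V(k)$. The fibres
over $Z$ have not been changed. Hence $\pi(X(k))=Z$. \qed

\end{document}
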